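# The exact matching threshold for correlated inhomogeneous random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rácz and Sridhar found the threshold for exactly matching two correlated two-community stochastic block models of logarithmic degree. We find the threshold for any fixed number of graphs, any fixed subsampling probability, and every edge-probability matrix whose largest entry tends to zero. The threshold involves both the degrees and the Hellinger distances between rows of the matrix. For these matrices, this solves a problem posed by Ameen and Hajek. We also determine when the Rácz–Sridhar estimator, which does not use the matrix, succeeds. In their original model we compute the limiting success probabilities at the threshold itself.

## 1. Model and results

Let $V=[n]$. Let $P=(p_{ij})$ be a symmetric matrix of probabilities with zero diagonal, and put $p=\max p_{ij}>0$. A parent graph contains each pair $\{i,j\}$ independently with probability $p_{ij}$. Each of $m\ge2$ graphs $G'_1,\dots,G'_m$ keeps each parent edge independently with probability $s\in(0,1]$.

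We observe $G_a=\pi_a^*(G'_a)$, where $\pi_1^*=\mathrm{id}$ and $\pi^*_2,\dots,\pi^*_m$ are independent uniform permutations. *Exact matching* means recovering all of these permutations. Block models and other latent-variable models are covered by conditioning on the latent variables. Write
$$d_i=\sum_l p_{il},\qquad t=s(1-s)^{m-1},\qquad c=s-t\ge s^2 .$$

### Previous results

For two Erdős–Rényi graphs, the threshold is due to Cullina and Kiyavash [4] and Wu, Xu and Yu [13].

Rácz and Sridhar [8] considered $m=2$ and two balanced communities, with edge probabilities $\alpha\log n/n$ and $\beta\log n/n$. They proved that maximizing the number of common edges succeeds if $s^2(\alpha+\beta)/2>1$, matching the converse in [6]. Yang and Chung [14] extended the threshold to symmetric block models with more communities and $p=o(1)$. Rácz and Zhang [10] extended it to $m$ graphs.

For general $P$, the best results were the following.

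* Rácz and Sridhar [9] showed for $m=2$ that $s^2\min_i d_i\ge(1+\varepsilon)\log n$ suffices, provided $p\le n^{-1/2-\varepsilon}$. They asked whether the density assumption can be relaxed, and asked for converses adapted to $P$.
* Ameen and Hajek [2] showed for general $m$ that $\sum_i e^{-cd_i}=o(n^{-a})$ suffices, provided $p=o(n^{a/2-1-\varepsilon})$, where $a\in(0,1]$. For $p=o(n^{-1/2})$ they proved impossibility when $\sum_i e^{-sd_i}-\max_i e^{-sd_i}=\Omega(1)$. They showed that neither condition is sharp in general, and posed the sharp threshold for a given $(P,s,m)$ as an open problem.

Recent work of Vassaux [11] on inhomogeneous models concerns partial and almost exact matching.

### New results

Define
$$\Delta_{ij}=\sum_{l\in V}\big(\sqrt{p_{il}}-\sqrt{p_{jl}}\big)^2,\qquad D^0_{ij}=c(d_i+d_j),\qquad D_{ij}=c(d_i+d_j)+t\Delta_{ij}.$$

The *minimum-union estimator* aligns the graphs so that their union has as few edges as possible. It uses neither $P$ nor $s$. For $m=2$ it is the estimator of [8]. Let $\mathrm{err}^{\cup}$ be the probability that the true alignment is not the unique minimizer.

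**Theorem 1.** For each $m$ there are $p_0,\gamma\in(0,1)$ and $C<\infty$ such that, for all $n$, all $s\in(0,1]$ and all $P$ with $p\le p_0$,
$$C^{-1}\min\Big\{1,\sum_{i<j}e^{-(1+2p)D^0_{ij}}\Big\}\le \mathrm{err}^{\cup}\le C\sum_{i<j}e^{-(1-p^\gamma)D^0_{ij}} .$$

**Corollary 2.** Suppose $p\le(\log n)^{-1/\gamma}$, and let $s=s_n$ be arbitrary.

(a) $\mathrm{err}^\cup\to0$ if and only if $\sum_{i<j}e^{-c(d_i+d_j)}\to0$.

(b) Consider any block model with a bounded number of blocks, each of size at least two. Exact matching is possible with probability tending to one if and only if $\sum_i e^{-cd_i}\to0$. This holds whether or not the blocks are known.

Part (a) contains the main theorem of [8] and the sufficient conditions quoted from [9] and [2]. It removes both the $n^{-1/2}$ density barrier and the polynomial slack $n^{-a}$.

Next, let $\mathrm{err}^*$ be the least error probability of an estimator that may use $P$ and $s$.

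**Theorem 3.** For each $m$ and $s_0>0$ there are $p_0,\gamma\in(0,1)$ and $C<\infty$ such that, for all $n$, all $s\ge s_0$ and all $P$ with $p\le p_0$,
$$C^{-1}\min\{1,Z_-\}\le \mathrm{err}^*\le C\sum_{i<j}e^{-(1-p^\gamma)D_{ij}},\qquad Z_-:=\sum_{i<j}e^{-(1+Cp)D_{ij}-4\sqrt{D_{ij}}}.$$
If $p\to0$ and $Z_-\to\infty$, then $\mathrm{err}^*\to1$. The lower bounds hold for all $s\in(0,1]$.

Since $4\sqrt D\le\varepsilon D/2+8/\varepsilon$, we obtain the threshold.

**Corollary 4.** Fix $m$, $s$ and $\varepsilon\in(0,1)$, and suppose $p\to0$. Let $Z(x)=\sum_{i<j}e^{-xD_{ij}}$.

* If $Z(1-\varepsilon)\to0$, then $\mathrm{err}^*\to0$.
* If $Z(1+\varepsilon)\not\to0$, then $\mathrm{err}^*\not\to0$.
* If $Z(1+\varepsilon)\to\infty$, then $\mathrm{err}^*\to1$.

As $D_{ij}$ is homogeneous of degree one in $P$, this locates the threshold up to multiplying $P$ by $1\pm\varepsilon$. No regularity of $P$ is assumed.

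**Example.** Take $n^{r+o(1)}$ equal blocks, known in $G_1$, with $0<r<1$ and $0<s<1$. Let each vertex have expected parent degree $a\log n$ inside its block and $b\log n$ outside it, where $a,b>0$. Separating pairs within a block from the other pairs gives
$$Z(x)=n^{2-r-2xc(a+b)+o(1)}+n^{2-2x(sa+cb)+o(1)} .$$
The threshold is therefore
$$\min\Big\{\frac{c(a+b)}{1-r/2},\ sa+cb\Big\}=1 .$$
It lies strictly between the boundaries $c(a+b)=1$ and $s(a+b)=1$ that appear in [2].

Our last theorem returns to the model of [8]. Let $\varphi(\lambda)=e^{-\lambda}\sum_{k\ge0}\lambda^k/(k!)^2$.

**Theorem 5.** Let $m=2$ and fix $s\in(0,1)$. Give the vertices hidden i.i.d. uniform labels $\pm1$. Let $p_{ij}$ be $\alpha_n\log n/n$ for equal labels and $\beta_n\log n/n$ otherwise. Suppose that $\alpha_n\to\alpha>0$, $\beta_n\to\beta>0$, $\alpha\ne\beta$, and
$$n^{1-s^2(\alpha_n+\beta_n)/2}\to\lambda\in(0,\infty).$$
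Then the estimator of [8], with uniform tie-breaking, succeeds with probability tending to $\varphi(\lambda)$. The optimal success probability tends to $\varphi(\lambda/2)^2$.

For constant parameters with $s^2(\alpha+\beta)/2=1$, these limits are $0.8386\ldots$ and $0.9022\ldots$.

**Scope.** All results are information-theoretic, and we make no claim about running time. Some density assumption is necessary. If $P$ is the adjacency matrix of a Paley graph, then $D_{ij}\ge c(n-1)$, but the automorphisms of that graph make exact matching impossible.

**Method.** A plain union bound over alignments is too weak for two reasons. An edge between two misplaced vertices is charged only once, and the $m-1$ permutations have too much entropy. We divide the union bound by a random partition function $\Phi$ that depends only on the shared edges. This reduces the problem to one about a single permutation.

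Conditioning on shared edges goes back to [4]. Comparing cycles with transpositions through Bhattacharyya coefficients is used for database alignment and sequence reordering [5, 12]. Revealing all but one permutation in a converse is the device of [2, 3, 10].

Throughout, $p\le p_0$ is sufficiently small, and $C$ may change from line to line. Constants depend only on $m$, and also on $s_0$ in the upper bound of Theorem 3.

## 2. A comparison inequality

For a pair $e$, let $X_e=\{a:e\in G'_a\}$. These sets are independent, and
$$\mathbb P(X_e=A)=p_es^{|A|}(1-s)^{m-|A|}\quad(A\neq\emptyset),\qquad \mu_e:=\mathbb P(X_e=\emptyset)\ge1-msp.$$
Let $H_e=X_e$ if $|X_e|\ge2$, and $H_e=\emptyset$ otherwise. Thus $H$ records the shared edges. Put $w_{ij}=cp_{ij}$ and $w_i=cd_i$, and write
$$w(S)=\sum_{i\in S}w_i,\qquad w(i,S)=\sum_{j\in S}w_{ij},\qquad w(S,S)=\sum_{i\in S}w(i,S).$$

We index a candidate alignment $\hat\pi$ by its error $\pi=(\pi_1,\dots,\pi_m)$, where $\pi_a=\hat\pi_a^{-1}\pi_a^*$ and $\pi_1=\mathrm{id}$. Overlaying the graphs according to this candidate gives the configuration
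$$X^\pi_e=\{a:a\in X_{\pi_a^{-1}(e)}\}.$$

We analyze two estimators together. Each maximizes $W(X^\pi)$, where
$$W(x)=\prod_{e:\,x_e\ne\emptyset}q_e(x_e).$$

* In the *blind* case, $q_e\equiv p$, and we set $\tau=0$. This is the minimum-union estimator.
* In the *informed* case, $q_e(A)=p_e$ if $|A|=1$ and $q_e(A)=p$ if $|A|\ge2$. We set $\tau=t$.

Let $R_\pi=W(X^\pi)/W(X)$. The denominator is almost surely positive. The estimator can fail only if $R_\pi\ge1$ for some $\pi\ne\mathrm{id}$.

Let $S_\pi$ be the set of vertices moved by some $\pi_a$. For a single permutation $\sigma$, let $S_\sigma$ be its support. Define
$$J(\sigma)=\frac\tau2\sum_e\big(\sqrt{p_e}-\sqrt{p_{\sigma(e)}}\big)^2,\qquad J(\pi)=\sum_aJ(\pi_a).$$

A pair $e=\{i,j\}$ is *torn* if there are $a,b\in X_e$ such that $\pi_a$ and $\pi_b$ disagree at $i$ or at $j$. The number $b_\pi$ of torn pairs is a function of $H$. Call $\pi$ *clean* if no pair is torn and the union under $\pi$ has the same number of edges as the true union. Set $\eta=p^{1/10}$.

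**Lemma 6.** Let $f\ge0$ satisfy $f(h)\le\eta^{-1}f(h')$ whenever $h'$ is obtained from $h$ by emptying one coordinate. Then for every $\pi$, with $S=S_\pi$,
$$\mathbb E\big[\sqrt{R_\pi}\,\eta^{-\mathbf 1\{\pi\text{ not clean}\}}f(H)\big]\le e^{-J(\pi)+\eta(w(S)+|S|)}\,\mathbb E\big[f(H)\mathbf 1\{b_\pi=0\}\big].$$

*Proof.* Let $\mathcal E$ be the set of pairs meeting $S$. Each $\pi_a$ permutes $\mathcal E$ and fixes both endpoints of every other pair. Condition on $X_e$ for $e\notin\mathcal E$. All sums and products over pairs below are over $\mathcal E$. Note that $s^2\sum_ep_e\le w(S)$.

*Step 1: components.* Form a bipartite multigraph whose left and right *nodes* are two copies of $\mathcal E$. For each $(e,a)\in\mathcal E\times[m]$, a *link* joins the left node $e$ to the right node $\pi_a(e)$. This multigraph is $m$-regular.

Identify a configuration $x$ with the link set $\{(e,a):a\in x_e\}$. Then
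$$\mathbb P(X=x)\sqrt{R_\pi(x)}=\prod_e\mu_e\prod_\Gamma\psi(\Gamma),$$
where $\Gamma$ runs over the connected components of this link set, and
$$\psi(\Gamma)=\prod_{\text{left }e\in\Gamma}\frac{\mathbb P(X_e=x_e)}{\mu_e\sqrt{q_e(x_e)}}\ \prod_{\text{right }g\in\Gamma}\sqrt{q_g(x^\pi_g)} .$$
A left factor with $p_e=0$ is read as zero.

Call a component a *single* if it has one link. Call it a *bundle* if it has two nodes, at least two links, and its left pair is not torn. Call every other component a *defect*. If there are no defects, then $\pi$ is clean.

Let $\nu_e=\mathbb P(H_e=\emptyset)=\mu_e+mtp_e$. A bundle has weight
$$\frac{\mathbb P(X_e=x_e)}{\mu_e}\le\frac{\mathbb P(X_e=x_e)}{\nu_e}+4p\,\mathbb P(X_e=x_e).$$
Expand the product of these bounds. Call a bundle *kept* when the first term is chosen, and *marked* otherwise.

Let $h$ be the value of $H$ that contains, on $\mathcal E$, just the kept bundles. Then $b_\pi(h)=0$. We pass from $H(x)$ to $h$ by emptying one coordinate per marked bundle, and at most $v-1$ coordinates per defect with $v$ nodes. Hence
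$$\eta^{-\mathbf 1\{\pi\text{ not clean}\}}f(H(x))\le f(h)\,\eta^{-\#\text{marked}}\prod_{\text{defects }\Gamma}\eta^{-v(\Gamma)} .$$

Now drop the requirement that singles, marked bundles and defects be disjoint from each other and from $h$, and use $1+y\le e^y$. Also
$$\prod_{e:\,h_e\neq\emptyset}\frac{\mathbb P(X_e=h_e)}{\nu_e}=\frac{\mathbb P(H=h)}{\prod_e\nu_e}.$$
So the left side of the lemma is at most
$$\Big(\prod_e\frac{\mu_e}{\nu_e}\Big)e^{\Sigma_1+\Sigma_2+\Sigma_3}\,\mathbb E\big[f(H)\mathbf 1\{b_\pi=0\}\big].\tag{1}$$
Here $\Sigma_1,\Sigma_2,\Sigma_3$ are the total weights of all possible singles, marked bundles and defects, including their powers of $\eta^{-1}$.

*Step 2: singles and marked bundles.* The single $(e,a)$ has weight $tp_e/\mu_e$ in the blind case and $t\sqrt{p_ep_{\pi_a(e)}}/\mu_e$ in the informed case. In both cases the numerators sum to $mt\sum_ep_e-J(\pi)$. Since $1/\mu_e\le1+2msp$ and $\mu_e/\nu_e\le e^{-mtp_e}$,
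$$\Sigma_1+\sum_e\log(\mu_e/\nu_e)\le-J(\pi)+Cp\,w(S).$$
Since $\mathbb P(|X_e|\ge2)\le m^2s^2p_e$, we also have $\Sigma_2\le Cp\eta^{-1}w(S)$.

*Step 3: defects.* Suppose a two-node defect has left pair $\{i,j\}$. Then $\pi_a(i)=\pi_b(j)$ for some $a,b$, which forces $i\in S$. There are at most $m^2|S|$ such pairs, so these defects contribute at most $Cp\eta^{-2}|S|$.

A defect with $v\ge3$ nodes satisfies
$$\psi(\Gamma)\le2^vs^2p^{(v-2)/2}\max_{\text{left }e\in\Gamma}p_e.\tag{2}$$
Indeed, it has at least two links, which gives the factor $s^2$. Apart from powers of $s$, a left factor is at most $2p_e/\sqrt{q_e(x_e)}\le2\sqrt{p_e}$, and a right factor is at most $\sqrt p$. This proves (2) when there are at least two left nodes. If there is only one, it carries at least two links. Its factor is then at most $2p_e/\sqrt p$, and (2) follows again.

At most $(m^22^m)^v$ connected link sets with $v$ nodes contain a given node: specify a walk around a spanning tree, and then the links at each left node. Defects with $v\geq3$ therefore contribute at most
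$$s^2\sum_ep_e\sum_{v\ge3}(C/\eta)^vp^{(v-2)/2}\le C\eta^2w(S).$$

All the error terms together are at most $C\eta^2(w(S)+|S|)\le\eta(w(S)+|S|)$. Substituting into (1) proves the lemma. ∎

Define
$$\Phi=\Phi(H)=\sum_\pi e^{-J(\pi)+\eta(w(S_\pi)+|S_\pi|)}\,\eta^{b_\pi}.$$
The identity contributes $1$, so $\Phi\ge1$.

**Proposition 7.** We have
$$\mathbb P(\exists\,\pi\ne\mathrm{id}:R_\pi\ge1)\le2\,\mathbb E[1-1/\Phi].\tag{3}$$
Moreover, for every $A>0$,
$$\mathbb P(\exists\,\pi\text{ not clean}:R_\pi\ge1)\le\mathbb P(\Phi>A)+A\eta.\tag{4}$$

*Proof.* Emptying one coordinate of $H$ lowers each $b_\pi$ by at most one. So Lemma 6 applies to $f=1/\Phi$.

The indicator of the event in (3) is at most
$$(1-1/\Phi)+\sum_{\pi\ne\mathrm{id}}\sqrt{R_\pi}/\Phi .$$
By Lemma 6 and $\mathbf 1\{b_\pi=0\}\le\eta^{b_\pi}$, the sum has expectation at most $\mathbb E[(\Phi-1)/\Phi]$. This proves (3).

On $\{\Phi\le A\}$, the indicator of the event in (4) is at most
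$$A\eta\sum_\pi\sqrt{R_\pi}\,\eta^{-\mathbf 1\{\pi\text{ not clean}\}}/\Phi .$$
By Lemma 6, this has expectation at most $A\eta$. ∎

## 3. The upper bounds in Theorems 1 and 3

### Reduction to one permutation

For $\emptyset\ne T\subsetneq[m]$, let $Y_i^T$ count the vertices $l$ for which $X_{il}$ meets both $T$ and its complement. For a given $l$, this event has probability
$$p_{il}\big(1-(1-s)^{|T|}\big)\big(1-(1-s)^{m-|T|}\big)\ge w_{il}.\tag{5}$$
The inequality follows from convexity of $r\mapsto(1-s)^r+(1-s)^{m-r}$ on $[1,m-1]$. Put $Y_i=\min_TY_i^T$ and $Y(S)=\sum_{i\in S}Y_i$.

If $i\in S_\pi$, take $T=\{a:\pi_a(i)=i\}$. Every pair counted by $Y_i^T$ is torn. Thus $b_\pi\ge Y(S_\pi)/2$. Since $S_\pi=\bigcup_{a\ge2}S_{\pi_a}$, setting $\theta=\eta^{1/(4m)}$ gives
$$\Phi\le\Psi^{m-1},\qquad \Psi:=\sum_{\sigma\in\mathrm{Sym}(V)}e^{-J(\sigma)}\prod_{i\in S_\sigma}e^{\eta(w_i+1)}\theta^{2Y_i}.\tag{6}$$

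Let $\kappa=1$ in the blind case and $\kappa=1/s_0$ in the informed case, so that $c+\tau\le\kappa c$. Set
$$\zeta=p^{1/(40\kappa)},\qquad\delta=\eta+\theta+\zeta,\qquad D^\tau_{ij}=w_i+w_j+\tau\Delta_{ij},\qquad Z_+=\sum_{i<j}e^{-(1-\delta)D^\tau_{ij}}.$$
For a suitable $\gamma>0$ we have $\delta\le p^\gamma$. It therefore suffices to bound the failure probability by $CZ_+$. In doing so we may assume that $Z_+$ is below a small constant.

Let $o$ be a vertex minimizing $w_i$. Since $\Delta_{ij}\le d_i+d_j$, we have $D^\tau_{oj}\le2\kappa w_j$. Hence
$$\sum_{j\ne o}e^{-2\kappa w_j}\le Z_+\le1.\tag{7}$$

### Pairs with both endpoints misplaced

**Lemma 8.** There is an event $\mathcal G$ of probability at least $1-Z_+$ on which every $S\subseteq V$ satisfies
$$\kappa\,w(S,S)\le4\kappa Y(S)+\zeta w(S)+2|S|.$$

*Proof.* Let $U=\{j\ne o:Y_j\le w_j/2\}$. By (5) and the Chernoff bound, $\mathbb P(j\in U)\le2^me^{-w_j/8}$. By (7), at most $p^{-1/2}$ vertices $j\ne o$ have $w_j\le\log(1/p)/(4\kappa)$. Treating these vertices separately gives
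$$\mathbb E\,w(i,U)\le\sqrt p+2^mp^{1/(32\kappa)}w_i.$$

We use Finner's inequality [7]: if nonnegative functions $f_j$ depend on independent variables, and each variable affects at most two of the functions, then $\mathbb E\prod_jf_j\le\prod_j(\mathbb Ef_j^2)^{1/2}$.

Each $X_e$ affects at most two of the indicators $\mathbf 1\{j\in U\}$. Using $e^y\le1+2y$ on $[0,1]$, we get
$$\mathbb Ee^{w(i,U)/(2p)}\le\prod_j\big(\mathbb Ee^{w_{ij}\mathbf 1\{j\in U\}/p}\big)^{1/2}\le e^{\mathbb Ew(i,U)/p}.$$
By Markov's inequality,
$$\mathbb P\big(w(i,U)>2\mathbb Ew(i,U)+4\kappa pw_i\big)\le e^{-2\kappa w_i}.$$
Sum over $i\ne o$ and use (7). For small $p$, with probability at least $1-Z_+$,
$$\kappa\,w(i,U)\le1+\zeta w_i\qquad\text{for all }i\ne o.$$
Call this event $\mathcal G$.

Split the ordered pairs in $w(S,S)$ into three groups. Those containing $o$ contribute at most $2p|S|$. Those containing a vertex of $S'=S\setminus(U\cup\{o\})$ contribute at most $2w(S')\le4Y(S)$. The rest contribute at most $\sum_{i\in S\cap U}w(i,U)$. Adding these bounds proves the lemma. ∎

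### Summing over permutations

Fix $\sigma$ and let $S=S_\sigma$. We need three estimates.

First, keep in $J(\sigma)$ only the pairs with exactly one endpoint in $S$. Using $(\sqrt x-\sqrt y)^2\le x+y$ and $\tau\le(\kappa-1)c$, we get
$$J(\sigma)\ge\frac\tau2\sum_{i\in S}\sum_{l\notin S}\big(\sqrt{p_{il}}-\sqrt{p_{\sigma(i)l}}\big)^2\ge\frac\tau2\sum_{i\in S}\Delta_{i\sigma(i)}-(\kappa-1)w(S,S).$$

Second, $\theta\le e^{-4\kappa}$ for small $p$, so Lemma 8 gives
$$\mathbf 1_{\mathcal G}\,\theta^{Y(S)}\le\exp\big(-\kappa w(S,S)+\zeta w(S)+2|S|\big).$$

Third, use $\theta^{Y_i}\le\sum_T\theta^{Y_i^T}$ and count only neighbours $l\notin S$. The resulting factors are independent over $i\in S$, so (5) gives
$$\mathbb E\,\theta^{Y(S)}\le2^{m|S|}\exp\big(-(1-\theta)w(S)+w(S,S)\big).$$

When we combine the three estimates, the terms $w(S,S)$ cancel. The $\sigma$-term of $\mathbb E[\mathbf 1_{\mathcal G}\Psi]$ is at most
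$$C^{|S|}\exp\Big(-(1-\delta)w(S)-\frac\tau2\sum_{i\in S}\Delta_{i\sigma(i)}\Big)\le\prod_{i\in S}M_{i\sigma(i)},$$
where $M_{ij}=Ce^{-(1-\delta)D^\tau_{ij}/2}$ for $i\ne j$, and $M_{ii}=0$.

The Frobenius norm satisfies $\|M\|_F^2\le CZ_+$, which we may assume is at most $1/4$. Decomposing permutations into cycles gives
$$\mathbb E[\mathbf 1_{\mathcal G}(\Psi-1)]\le\exp\Big(\sum_{k\ge2}\operatorname{tr}M^k\Big)-1\le\exp\Big(\sum_{k\ge2}\|M\|_F^k\Big)-1\le CZ_+ .$$

Finally, (6) implies $1-1/\Phi\le(m-1)(\Psi-1)$. By (3), the failure probability is at most
$$2\,\mathbb P(\mathcal G^c)+2(m-1)\,\mathbb E[\mathbf 1_{\mathcal G}(\Psi-1)]\le CZ_+ .$$
This proves both upper bounds. ∎

## 4. The lower bounds

Reveal $\pi_a^*$ for all $a<m$, which can only help the estimator. Put $A_e=X_e\setminus\{m\}$ and $B_e=\mathbf 1\{m\in X_e\}$, and let $\rho_e$ be their joint law. The candidate for $\pi_m^*$ with error $\sigma$ has posterior probability proportional to
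$$\mathbb P_\sigma(A,B)=\prod_e\rho_e(A_e,B_{\sigma^{-1}(e)}).$$

Maximizing this likelihood with uniform tie-breaking is optimal. If $k$ nonidentity permutations satisfy $\mathbb P_\sigma\ge\mathbb P_{\mathrm{id}}$ at $(A,B)$, then this rule succeeds with conditional probability at most $1/(k+1)$.

### 4.1 Theorem 3

**One transposition.** Let $L_{ij}=\mathbb P_{(ij)}/\mathbb P_{\mathrm{id}}$ and $K_{ij}=\mathbb E\sqrt{L_{ij}}$. Define the positive semidefinite $2\times2$ matrices
$$Q_e(b,b')=\sum_{A\subseteq[m-1]}\sqrt{\rho_e(A,b)\rho_e(A,b')}.$$
The transposition $(ij)$ exchanges $B_{il}$ and $B_{jl}$ for each $l\neq i,j$. Hence
$$K_{ij}=\prod_{l\ne i,j}\chi_{ijl},\qquad\chi_{ijl}=\operatorname{tr}(Q_{il}Q_{jl})\le1.$$

We have $Q_e(0,0)=1-sp_e$ and $Q_e(0,1)\ge\sqrt{\mu_etp_e}$. With $x=p_{il}$ and $y=p_{jl}$, this gives
$$\chi_{ijl}\ge1-s(x+y)+2t\sqrt{xy}\,(1-msp).$$
Consequently $\chi_{ijl}\ge1-2p$ and $\sum_l(1-\chi_{ijl})\le(1+mp)D_{ij}$. Therefore
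$$K_{ij}\ge e^{-(1+Cp)D_{ij}}.\tag{8}$$

Consider the tilted law $\sqrt{\mathbb P_{\mathrm{id}}\mathbb P_{(ij)}}/K_{ij}$. Under this law, $\log L_{ij}$ is a sum over $l$ of independent terms. Each term is symmetric, because exchanging $B_{il}$ and $B_{jl}$ preserves the law and negates the term.

The inequality $\sqrt{xy}\,\log^2(x/y)\le4(\sqrt x-\sqrt y)^2$ bounds the variance of the $l$-th term by $8(1-\chi_{ijl})/\chi_{ijl}$. For small $p$, the total variance is thus at most $18D_{ij}$.

For $\ell\ge\max\{1,D_{ij}\}$, define
$$\omega_{ij}=\sqrt{L_{ij}}\;\mathbf 1\{0\le\log L_{ij}\le6\sqrt\ell\}.$$
Symmetry and Chebyshev's inequality under the tilted law give
$$K_{ij}/4\le\mathbb E\omega_{ij}\le K_{ij},\qquad \omega_{ij}\le e^{3\sqrt\ell}.\tag{9}$$

**Choice of scale.** Let $z_\ell$ be the sum of $K_{ij}$ over pairs $i<j$ with $D_{ij}\le\ell$. Choose an integer $\ell\ge1$ maximizing $e^{-3\sqrt\ell}z_\ell$, and call the maximum $\Lambda$. Then
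$$e^{3\sqrt\ell}=z_\ell/\Lambda,\qquad z_{4\ell}\le\Lambda e^{6\sqrt\ell}=z_\ell^2/\Lambda.\tag{10}$$
By (8),
$$Z_-\le\sum_{k\ge1}e^{-4\sqrt{k-1}}z_k\le C\Lambda.\tag{11}$$

Let $N$ be the sum of $\omega_{ij}$ over pairs $i<j$ with $D_{ij}\le\ell$. Then $\mathbb EN\ge z_\ell/4$. We bound $\operatorname{Var}N$ in three parts.

**Equal pairs.** By (9) and (10), these contribute at most $z_\ell^2/\Lambda$.

**Pairs sharing a vertex.** For distinct $i,j,k$,
$$\mathbb E\,\omega_{ij}\omega_{ik}\le\sum_{A,B}\sqrt{\mathbb P_{(ij)}\mathbb P_{(ik)}}\le\prod_{l\notin\{i,j,k\}}\operatorname{tr}(Q_{il}Q_{jl}Q_{kl}).$$
Here the three pairs inside $\{i,j,k\}$ contribute a factor at most one, by Cauchy–Schwarz. Positive semidefinite matrices satisfy
$$\operatorname{tr}(Q_1Q_2Q_3)\le\|Q_1^{1/2}Q_2^{1/2}\|_F\,\|Q_2^{1/2}Q_3^{1/2}\|_F\,\|Q_3^{1/2}Q_1^{1/2}\|_F,$$
and $\|Q_1^{1/2}Q_2^{1/2}\|_F^2=\operatorname{tr}(Q_1Q_2)$. Since every $\chi$ is at least $1/2$, it follows that
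$$\mathbb E\,\omega_{ij}\omega_{ik}\le C\sqrt{K_{ij}K_{ik}K_{jk}}.$$

Also $D_{jk}\le2(D_{ij}+D_{ik})\le4\ell$. Let $M_\ell$ be the matrix with zero diagonal and entries $\sqrt{K_{ij}}\,\mathbf 1\{D_{ij}\le\ell\}$. The total contribution is at most
$$C\operatorname{tr}(M_\ell^2M_{4\ell})\le Cz_\ell\sqrt{z_{4\ell}}\le Cz_\ell^2/\sqrt\Lambda,$$
where the last step uses (10).

**Disjoint pairs.** For disjoint $\{i,j\}$ and $\{k,l\}$, the variables $\omega_{ij}$ and $\omega_{kl}$ share only the four pairs $ik,il,jk,jl$. Let $F$ be the event that $B$ vanishes on these four pairs. Then $\mathbb P(F^c)\le4p$.

On $F$, these pairs contribute a factor one to both likelihood ratios. So $\omega_{ij}$ and $\omega_{kl}$ are independent given $F$, and
$$\mathbb E[\omega_{ij}\omega_{kl}\mathbf 1_F]\le\mathbb E\omega_{ij}\,\mathbb E\omega_{kl}/\mathbb P(F).$$

Let $L'$ and $L''$ be the factors of $L_{ij}$ and $L_{kl}$ that come from the four pairs. Both transpositions preserve $F$, so $\mathbb E[L'\mathbf 1_{F^c}]$ and $\mathbb E[L''\mathbf 1_{F^c}]$ are at most $4p$. By independence of the remaining factors and Cauchy–Schwarz,
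$$\mathbb E[\omega_{ij}\omega_{kl}\mathbf 1_{F^c}]\le CK_{ij}K_{kl}\,\mathbb E[\sqrt{L'L''}\,\mathbf 1_{F^c}]\le CpK_{ij}K_{kl}.$$
These covariances therefore sum to at most $Cpz_\ell^2$.

**Conclusion.** We have shown that
$$\operatorname{Var}N\le C\big(\Lambda^{-1}+\Lambda^{-1/2}+p\big)(\mathbb EN)^2 .$$
Hence $\mathbb P(N>0)\ge(\mathbb EN)^2/\mathbb EN^2\ge C^{-1}\min\{1,\Lambda\}$. When $N>0$, some transposition is at least as likely as the truth. With (11), this proves the lower bound on $\mathrm{err}^*$.

If $p\to0$ and $Z_-\to\infty$, then $\Lambda\to\infty$, and $N\ge z_\ell/8$ with high probability. By (9) and (10), at least $\Lambda/8$ transpositions then have $L_{ij}\ge1$. So $\mathrm{err}^*\to1$. ∎

### 4.2 Theorem 1 and Corollary 2

Call a vertex *loose* if no edge of $G'_m$ at that vertex belongs to another $G'_a$. We use the standard isolated-vertex obstruction [2, 6, 8].

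Let $\sigma$ permute only loose vertices. Applied to $G'_m$, it leaves all shared edges in place, so it does not enlarge the union.

If $\sigma$ also preserves $P$, then $\mathbb P_\sigma\ge\mathbb P_{\mathrm{id}}$. For $s=1$ this holds because no edge moves. For $s<1$, the odds $\rho_e(A_e,1)/\rho_e(A_e,0)$ equal $s/(1-s)$ if $A_e\ne\emptyset$, and equal $tp_e/\mu_e\le s/(1-s)$ otherwise. Every moved edge starts at a pair of the second kind and lands on a pair with the same $p_e$, so its odds do not decrease.

The loose vertices are the isolated vertices of a random graph with independent edges of probabilities $w_{ij}$. Vertex $i$ is loose with probability
$$a_i=\prod_l(1-w_{il})\ge e^{-(1+2p)w_i}.$$
A set of at most four vertices is entirely loose with probability between $\prod a_i$ and $(1-p)^{-6}\prod a_i$.

Fix $V'\subseteq V$. Let $N'$ count the pairs of loose vertices in $V'$, and let $z=\sum_{i<j\in V'}a_ia_j$. The sum of $a_ia_ja_k$ over ordered distinct triples in $V'$ is the trace of the cube of the matrix $(\sqrt{a_ia_j}\,\mathbf 1\{i\ne j\})$. It is therefore at most $(2z)^{3/2}$. Thus $\mathbb EN'\ge z$ and $\mathbb EN'^2\le C(z+z^{3/2}+z^2)$, which gives
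$$\mathbb P(N'>0)\ge C^{-1}\min\{1,z\}.\tag{12}$$
Taking $V'=V$ proves the lower bound in Theorem 1. ∎

*Proof of Corollary 2.* (a) For large $n$, pairs with $D^0_{ij}>6\log n$ contribute at most $1/n$ to $\sum e^{-D^0_{ij}}$ and to each sum in Theorem 1. All other pairs satisfy $pD^0_{ij}\le p^\gamma D^0_{ij}\le6$. So the three sums tend to zero together.

(b) Sufficiency follows from (a). If $\sum_ie^{-cd_i}\not\to0$, then along a subsequence some block $V'$ has $\sum_{i\in V'}e^{-w_i}$ bounded below. The $w_i$ are constant on this block and are $O(\log n)$, so $z$ in (12) is bounded below. Transposing two vertices of a block preserves $P$. Hence $\mathrm{err}^*\not\to0$. ∎

## 5. The critical window: proof of Theorem 5

Let $V_\pm$ be the two communities. Call the labels *balanced* if $\big||V_+|-n/2\big|\le n^{2/3}$. This holds with high probability. For balanced labels, $w_i=\log(n/\lambda)+o(1)$ uniformly in $i$.

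Let $I=\{i:Y_i=0\}$ be the set of loose vertices. Put $N_\pm=|I\cap V_\pm|$ and $N=|I|$. For fixed $k$, uniformly over balanced labels and $k$-sets $T$,
$$\mathbb P(T\subseteq I\mid\text{labels})=(1+o(1))(\lambda/n)^k.\tag{13}$$
By the method of factorial moments, $N_+$ and $N_-$ converge jointly to independent Poisson$(\lambda/2)$ variables.

**The set of minimizers.** Condition on balanced labels and use the blind case of Sections 2 and 3. Both $\eta$ and $\theta$ are polynomially small in $n$. Put $\xi_i=e^{\eta(w_i+1)}\theta^{2Y_i}\le2\theta^{2Y_i}$. Then
$$\mathbb E\sum_{i\notin I}\xi_i\le2\theta\sum_i\mathbb E\theta^{Y_i}\le2\theta\sum_ie^{-(1-\theta)w_i}=o(1).$$
So with high probability $\sum_{i\notin I}\xi_i\le1/4$. On that event, (6) gives
$$\Phi\le\sum_{S\subseteq V}|S|!\prod_{i\in S}\xi_i\le3^N\sum_{k\ge0}\frac{(N+k)!}{k!}\,4^{-k}\le2\cdot6^NN! .$$

Thus $\Phi$ is tight. By (4), with high probability every $\pi$ with $R_\pi\ge1$ is clean. A clean $\pi$ has $R_\pi=1$, and it has $S_\pi\subseteq I$ because $b_\pi\ge Y(S_\pi)/2$. Conversely, every permutation of $I$ has $R_\pi\ge1$, by Section 4.2.

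So with high probability the minimizers of the union are exactly the $N!$ alignments that are correct outside $I$. With uniform tie-breaking, the success probability is $\mathbb E[1/N!]+o(1)\to\varphi(\lambda)$.

**Upper bound for all estimators.** Reveal the labels in $G_1$. There are $N_+!N_-!$ label-preserving permutations of $I$. By Section 4.2, each is at least as likely as the truth. So the success probability is at most $\mathbb E[1/(N_+!N_-!)]$, which tends to $\varphi(\lambda/2)^2$.

**An estimator attaining this bound.** We use the following known result [1]. In the symmetric two-community model with edge probabilities $a_n/n$ and $b_n/n$, suppose $(a_n-b_n)^2/(a_n+b_n)\to\infty$. Then, with high probability, all but $o(n)$ labels can be recovered up to a global sign.

Fix a $k$-set $T$. Apply this result to $G_1-T$, obtaining estimated labels $\hat y_l$. For each $v\in T$ and $a\in\{1,2\}$, guess the label of $v$ in $G'_a$ to be the sign of
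$$(\alpha-\beta)\sum_{l\notin T:\ \{v,l\}\in G'_a}\hat y_l.\tag{14}$$

Given the labels, the event $\{T\subseteq I\}$ is independent of $G_1-T$. Conditional also on this event and on $G_1-T$, the edges in (14) are independent, with probabilities $(1+o(1))s(1-s)p_{vl}$. If the labels are balanced and $\hat y$ has $o(n)$ errors, the mean of (14) has order $\log n$ and the correct sign, up to the global sign. Its variance is $O(\log n)$.

By Chebyshev's inequality and (13), the probability that the labels are balanced, $T\subseteq I$, and some guess is wrong is $o(n^{-k})$. Sum over $T$ and use the tightness of $N$. With high probability, all guesses for $T=I$ are correct up to one global sign.

The estimator first computes all minimizers of the union. If there is only one, it outputs that one. Otherwise, with high probability, the minimizers reveal $I$ and the true correspondence outside $I$. This is enough to compute (14) in both graphs for $T=I$. The estimator then matches the remaining vertices uniformly at random within the guessed classes. Its success probability is
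$$\mathbb E\Big[\frac1{N_+!\,N_-!}\Big]+o(1)\to\varphi(\lambda/2)^2 .\qquad∎$$
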